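\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bF}{\mathbf{F}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bO}{\mathbf{0}}
\newcommand{\hG}{\widehat{\mathbf{G}}}
\newcommand{\bb}{\mathbf{b}}\newcommand{\bff}{\mathbf{f}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
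\newcommand{\bGam}{\bm{\Gamma}}\newcommand{\bLam}{\bm{\Lambda}}
\newcommand{\bDel}{\bm{\Delta}}\newcommand{\bPi}{\bm{\Pi}}
\newcommand{\bom}{\bm{\omega}}\newcommand{\btau}{\bm{\tau}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Linear Convergence of Robust Cognitive Radio Beamforming without Rank Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
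\maketitle

\begin{abstract}
Block coordinate ascent over transmit-covariance matrices is a distributed method for minimizing the sum mean-square error (MSE) of a multi-input multi-output (MIMO) cognitive radio (CR) network under worst-case interference constraints. Without regularization, its limit points are known to be stationary when the direct channels have full column rank. This excludes transmitters with more antennas than their receivers. The present paper determines what happens when the rank condition is dropped. For any antenna configuration and almost every channel realization, the entire sequence of iterates converges to a stationary point at a linear rate, provided that each subproblem solution is pruned, in closed form, of the streams its receiver cannot hear. Neither qualification can be removed. Without pruning, stationarity can fail on an open set of channels. Moreover, there is a network in which every subproblem has a unique solution and yet no limit point is stationary. For arbitrary channels and arbitrary subproblem solutions, the received signal covariances and per-link MSEs still converge, and the limit points satisfy the weaker first-order conditions in the beamformer variables.
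\end{abstract}

\section{Introduction}

Multi-antenna cognitive radios (CRs) can share a licensed band by steering their transmissions away from the primary user (PU). Since CR-to-PU channels are only known approximately, the PU must be protected against every channel in an uncertainty region. Zhang, Dall'Anese, and Giannakis~\cite{ZDG} formulated sum mean-square error (MSE) minimization under such constraints. Building on~\cite{KG,RSL}, they developed a block coordinate ascent (BCA) solver in which the links take turns solving a semi-definite program.

The main theorem of~\cite{ZDG} asserts that every limit point of BCA is stationary if all direct channel matrices have \emph{full column rank}. This hypothesis is violated whenever some transmitter has more antennas than its receiver. For that case, a proximal term was added in~\cite[Thm.~2]{ZDG}. The numerical tests there indicate that this term slows the iterations, and that plain BCA occasionally returns a worse point. No convergence of the iterates themselves, and no rate, was established for either scheme.

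The general theory of block methods does not remove the rank condition. Cyclic methods can fail with three blocks~\cite{Powell}, although not with two~\cite{GS}. The framework of~\cite[Thm.~2]{BSUM} needs unique subproblem solutions at every feasible point, for all blocks but one. Uniformly strongly convex surrogates are used in~\cite{Scutari}, and either such surrogates or a shrinking trust region yield an $\widetilde{O}(\epsilon^{-2})$ iteration bound in~\cite{LyuLi}. Convergence of the entire sequence follows from the {\L}ojasiewicz inequality when the subproblems are strongly convex or regularized~\cite{AB,XuYin}, at a rate that depends on an exponent which is usually unknown. For related sum-rate algorithms with single-stream users, recent results include an $O(\epsilon^{-2})$ bound~\cite{Shao}, and linear rates near a stationary point that is assumed non-degenerate~\cite{Khan}. Non-degeneracy of semi-algebraic programs is generic under linear perturbations of the objective~\cite{DIL}. Channel perturbations are not of this type, and stationary points need not be isolated here. Indeed, the optimal covariance of even a single interference-constrained link can be non-unique~\cite{Loyka}.

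The present paper analyzes unregularized BCA with no rank assumption. Its main result, Theorem~\ref{thm:generic}, is that for \emph{almost every} channel realization the \emph{entire sequence} converges \emph{linearly} to a stationary point, as long as ties in the subproblems are resolved by a closed-form pruning step. Pruning has no effect on full-column-rank links. To the best of our knowledge, the linear rate is new even in the setting of~\cite[Thm.~1]{ZDG}.

One would like the stationarity claim to hold for \emph{all} channels. Theorem~\ref{thm:counter} shows that this is false, however ties are resolved. What remains true for all channels is given in Theorem~\ref{thm:all}, which together with Proposition~\ref{prop:ties} also identifies exactly which sets of links may be rank-deficient when ties are resolved arbitrarily.

Section~\ref{sec:model} describes the problem and the algorithm. Section~\ref{sec:conv} contains the convergence results, and Section~\ref{sec:counter} the counterexamples. Section~\ref{sec:concl} concludes, and the lemmas are proved in the Appendix.

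\emph{Notation}. Matrices and vectors are boldface; $(\cdot)^T$, $(\cdot)^H$, and $(\cdot)^\dagger$ denote transpose, conjugate transpose, and pseudo-inverse. Gradients and normal cones $\cN$ refer to the inner product $\ip{\bA}{\bB}:=\Re\Tr\{\bA^H\bB\}$, with norm $\|\cdot\|$. The relation $a\lesssim b$ means $a\le Cb$ for a constant $C$ that does not depend on iteration indices or on the feasible points being compared.

\section{System Model and Problem Formulation}
\label{sec:model}

Consider $K$ links, where link $k$ has $M_k$ transmit and $N_k$ receive antennas. Receiver $k$ observes $\by_k=\sum_j\bH_{k,j}\bF_j\mathbf{s}_j+\mathbf{n}_k$. Here $\bF_j\in\mathbb{C}^{M_j\times M_j}$ is a beamformer, the independent symbol vectors $\mathbf{s}_j$ have identity covariance, and the noise has covariance $\sigma_k^2\bI\succ\bO$. The collection of all CR-to-CR channels is denoted by $\bH$.

The channel from transmitter $k$ to the PU lies within distance $\epsilon_k>0$ of an estimate $\hG_k$. With power and interference budgets $p_k,\iota_k>0$, define
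\begin{align*}
\cA_k&:=\conv\{(\hG_k+\bDel)^H(\hG_k+\bDel):\|\bDel\|\le\epsilon_k\},\\
\cQ_k&:=\{\bX\succeq\bO:\Tr\bX\le p_k,\ \max_{\bA\in\cA_k}\ip{\bA}{\bX}\le\iota_k\},\\
\cF_k&:=\{\bX\in\mathbb{C}^{M_k\times M_k}:\bX\bX^H\in\cQ_k\}.
\end{align*}
These sets are compact, convex, and semi-algebraic. The robust beamforming problem is
\begin{equation*}
\textrm{(P1)}\qquad\min_{\{\bF_k\in\cF_k,\,\bW_k\}}\ \sum_{k}\mathbb{E}\|\bW_k\by_k-\mathbf{s}_k\|^2 .
\end{equation*}
For $\bQ_k=\bF_k\bF_k^H$, let
\begin{align*}
\bV_k&:=\bH_{k,k}\bQ_k\bH_{k,k}^H,\qquad \bB_k:=\bV_k+\bR_k,\\
\bR_k&:=\sigma_k^2\bI+\textstyle\sum_{j\ne k}\bH_{k,j}\bQ_j\bH_{k,j}^H .
\end{align*}
The optimal filter $\bW_k=\bF_k^H\bH_{k,k}^H\bB_k^{-1}$ gives link $k$ the MSE $M_k-u_k$, where $u_k:=\Tr\{\bV_k\bB_k^{-1}\}$. Thus, (P1) is equivalent to
\begin{equation*}
\textrm{(P2)}\qquad\max_{\{\bQ_k\in\cQ_k\}}\ \cU(\bQ):=\sum_k u_k(\bQ)
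\end{equation*}
which is problem (P3) of~\cite{ZDG}. Its gradient is
\begin{equation}\label{eq:grad}
\nabla_k\cU=\bH_{k,k}^H\bS_k\bH_{k,k}+\bD_k
\end{equation}
where $\bP_k:=\bB_k^{-1}\bV_k\bB_k^{-1}$ is the interference price of link $k$, and
\begin{align*}
\bS_k&:=\bB_k^{-1}\bR_k\bB_k^{-1}=\bB_k^{-1}-\bP_k,\\
\bD_k&:=-\textstyle\sum_{j\ne k}\bH_{j,k}^H\bP_j\bH_{j,k}\preceq\bO .
\end{align*}
The matrices $\bR_k$, $\bB_k$, $\bS_k$ and their inverses are bounded on the feasible set.

As in~\cite{ZDG}, a feasible $\bQ$ is \emph{stationary} if $\nabla_k\cU(\bQ)\in\cN_{\cQ_k}(\bQ_k)$ for all $k$. A weaker notion comes from (P1). With $J(\bF):=\cU(\{\bF_k\bF_k^H\})$ and $\cF:=\prod_k\cF_k$, set
\begin{equation*}
\rho(\bQ):=\dist\big(\nabla J(\bF),\cN_{\cF}(\bF)\big),\quad\nabla_kJ=2(\nabla_k\cU)\bF_k .
\end{equation*}
This residual does not depend on the factors $\bF_k$ chosen, and it is lower semi-continuous. It vanishes exactly when $\bF$ and its optimal filters satisfy the first-order conditions of (P1). For Hermitian $\bGam$,
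\begin{equation}\label{eq:cones}
\bGam\in\cN_{\cQ_k}(\bF_k\bF_k^H)\ \Longrightarrow\ \bGam\bF_k\in\cN_{\cF_k}(\bF_k)
\end{equation}
because $\bF_k$ then maximizes $\ip{\bGam}{\bX\bX^H}$ over $\cF_k$. Hence, stationarity implies $\rho=0$. The converse is false, since $\rho(\bO)=0$ in every network.

\subsection{Block coordinate ascent}

Start from a feasible $\bZ^0$; Algorithm~1 of~\cite{ZDG} uses $\bZ^0=\bO$. At step $t=(n-1)K+k$, the point $\bZ^t$ is obtained from $\bZ^{t-1}$ by replacing block $k$ with a solution of the concave program
\begin{equation*}
\textrm{(P3)}\qquad\max_{\bX\in\cQ_k}\ u_k(\bX,\bZ^{t-1}_{-k})+\ip{\bD_k(\bZ^{t-1})}{\bX}
\end{equation*}
which is problem (P4) of~\cite{ZDG}. Any sequence generated in this way is called a \emph{run}, and $\bQ^{(n)}:=\bZ^{nK}$ is its iterate after $n$ cycles. Optimality in (P3) reads
\begin{equation}\label{eq:opt}
\bGam^t:=\bH_{k,k}^H\bS_k(\bZ^t)\bH_{k,k}+\bD_k(\bZ^{t-1})\in\cN_{\cQ_k}(\bZ^t_k).
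\end{equation}

\subsection{Pruned covariance matrices}

Call $\bQ_k$ \emph{pruned} if $\bH_{k,k}$ is injective on $\ran\bQ_k$. Any $\bQ_k$ can be pruned through
\begin{equation}\label{eq:prune}
\bQ_k^\circ:=\bQ_k\bH_{k,k}^H\bV_k^\dagger\bH_{k,k}\bQ_k=\bF_k\bPi\bF_k^H
\end{equation}
where $\bPi$ is the orthogonal projector onto $\ran(\bF_k^H\bH_{k,k}^H)$. This is the familiar removal of a generalized Schur complement~\cite{Anderson}. The second expression shows that $\bQ_k^\circ$ is pruned, that $\bO\preceq\bQ_k^\circ\preceq\bQ_k$, and that $\bH_{k,k}\bQ_k^\circ=\bH_{k,k}\bQ_k$. If $\bQ_k$ is already pruned, then $\bQ_k^\circ=\bQ_k$ and
\begin{equation}\label{eq:inverse}
\bff=\bQ_k\bH_{k,k}^H\bV_k^\dagger\bH_{k,k}\bff,\quad\forall\,\bff\in\ran\bQ_k .
\end{equation}
Since $\bD_k\preceq\bO$, pruning a solution of (P3) yields another solution. A \emph{pruned run} is one in which all selected solutions are pruned.

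\noindent\textbf{Remark 1} \textit{(Implementation).}
Pruning only selects among the solutions of (P3). It involves no tuning parameter and no additional messages. A solution is automatically pruned if it is unique, if it has least trace among all solutions, or if $\bH_{k,k}$ has full column rank.

\section{Convergence without Rank Conditions}
\label{sec:conv}

\subsection{Arbitrary channels}

Without full column rank, a small gain in $\cU$ does not force a small step in $\bQ_k$. It does control the signal covariances and the prices, as the next lemma, proved in Appendix~\ref{app:ascent}, shows.

\begin{lemma}\label{lem:ascent}
In every run, the gain in the objective of (P3) at step $t$ is at most $\delta_t^2:=\cU(\bZ^t)-\cU(\bZ^{t-1})$, so that $\delta_t\ge0$ is well defined. The changes of all $\bV_j$, $\bP_j$, and $u_j$ at this step have norm $\lesssim\delta_t$. Moreover, for $t\ge K$,
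\begin{equation}\label{eq:res}
\rho(\bZ^t)\lesssim a_t:=\delta_{t-K+1}+\cdots+\delta_t .
\end{equation}
\end{lemma}

Since $\cU$ is bounded, $\cU(\bZ^t)$ increases to a limit $\cU^\star$, and $a_t\to0$. Define
\begin{equation*}
g_n:=\cU^\star-\cU(\bQ^{(n)}),\qquad d_n:=(g_{n-1}-g_n)^{1/2}.
\end{equation*}
The function $J$ is smooth and semi-algebraic, and $\cF$ is compact, convex, and semi-algebraic. The nonsmooth {\L}ojasiewicz inequality~\cite[Thm.~3.1]{BDL}, made uniform by compactness, therefore provides $\theta\in(0,1)$ such that
\begin{equation}\label{eq:loj}
|\cU(\bQ)-\cU^\star|^\theta\lesssim\rho(\bQ)
\end{equation}
for all feasible $\bQ$ with $\cU(\bQ)$ close enough to $\cU^\star$.

\begin{theorem}\label{thm:all}
For arbitrary channels and every run, the following hold.
\begin{itemize}
\item[(a)] The sequences of $\bV_k$, $\bP_k$, and $u_k$ converge, with summable increments. So does $\bQ_k^{(n)}$ if $\bH_{k,k}$ has full column rank.
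\item[(b)] $\sum_n\rho(\bQ^{(n)})<\infty$, and $\rho=0$ at every limit point of $\{\bZ^t\}$.
\item[(c)] If, for some $m$, all direct channels except possibly those of links $m$ and $m+1$ have full column rank, then every limit point of $\{\bQ^{(n)}\}$ is stationary.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
The first step is to show that $\sum_nd_n<\infty$, following the argument of~\cite{AB}. This is clear if some $g_n$ vanishes. Otherwise, \eqref{eq:res} and~\eqref{eq:loj} give $g_n^\theta\lesssim a_{nK}\le\sqrt{K}d_n$ for large $n$. By concavity,
\begin{equation*}
g_n^{1-\theta}-g_{n+1}^{1-\theta}\ge(1-\theta)g_n^{-\theta}d_{n+1}^2\gtrsim d_{n+1}^2/d_n .
\end{equation*}
Thus, $2d_{n+1}\le d_n+C(g_n^{1-\theta}-g_{n+1}^{1-\theta})$, and summation proves the claim. Consequently $\sum_t\delta_t<\infty$. Parts (a) and (b) follow from Lemma~\ref{lem:ascent} and the lower semi-continuity of $\rho$.

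Part (c) adapts the two-block argument of~\cite{GS}. Let $\bQ^{(n)}\to\bar\bQ$ along a subsequence. If $k>m$, all links after $k$ have full column rank. Hence $\bZ^t\to\bar\bQ$ for $t=(n-1)K+k$, and~\eqref{eq:opt} passes to the limit. If $k\le m$, all links before $k$ have full column rank, so $\bZ^{t-1}\to\bar\bQ$ for $t=nK+k$. Since the gain in (P3) is at most $\delta_t^2\to0$, the matrix $\bar\bQ_k$ solves (P3) formed at $\bar\bQ$. In both cases, $\nabla_k\cU(\bar\bQ)\in\cN_{\cQ_k}(\bar\bQ_k)$.
\end{IEEEproof}

\subsection{Almost all channels}

The key quantity is the gradient of $\cU$ with respect to the \emph{channels}. It equals $2\bY(\bQ)$, where $\bY$ has blocks
\begin{equation*}
\bY_{k,k}:=\bS_k\bH_{k,k}\bQ_k,\quad\bY_{j,k}:=-\bP_j\bH_{j,k}\bQ_k\quad(j\ne k).
\end{equation*}
Three lemmas are needed; their proofs are in Appendices~\ref{app:stab}--\ref{app:angle}. The first shows that $\bY$ controls the part of $\bQ_k$ seen by receiver $k$.

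\begin{lemma}\label{lem:stab}
Let $\bQ,\bQ'$ be feasible, and $\gamma:=\|\bY(\bQ)-\bY(\bQ')\|$. Then $\|\bP_j(\bQ)-\bP_j(\bQ')\|\lesssim\gamma$ for all $j$. If, in addition,
\begin{equation}\label{eq:mono}
\ip{\nabla_k\cU(\bQ)-\nabla_k\cU(\bQ')}{\bQ_k-\bQ_k'}\ge-r\|\bQ-\bQ'\|
\end{equation}
for some $r\ge0$, then
\begin{equation*}
\|\bH_{k,k}(\bQ_k-\bQ_k')\|\lesssim\gamma+\sqrt{(\gamma+r)\|\bQ-\bQ'\|}\,.
\end{equation*}
\end{lemma}

The second is an error bound for $\bY$, which does not require isolated stationary points. Let $\cS$ be the set of pairs $(\bH,c)$ for which some feasible $\bQ$ has $\rho(\bQ)=0$ and $\cU(\bQ)=c$ under the channels $\bH$.

\begin{lemma}\label{lem:bound}
Let $\cB_1,\ldots,\cB_K$ be semi-algebraic subsets of $\cS$. There is a closed semi-algebraic set $\cE$ of channels, of Lebesgue measure zero, such that every $(\bH,c)\in\cS$ with $\bH\notin\cE$ has the following properties.
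\begin{itemize}
\item[(a)] There is $\bY^\star$ such that, for all feasible $\bQ$,
\begin{equation*}
\|\bY(\bQ)-\bY^\star\|\lesssim\rho(\bQ)+|\cU(\bQ)-c| .
\end{equation*}
\item[(b)] If $(\bH,c)\in\cB_k$, then all sufficiently close pairs of $\cS$ belong to $\cB_k$.
\end{itemize}
\end{lemma}

The third says that pruned beams stay away from the null space of the direct channel.

\begin{lemma}\label{lem:angle}
The sets $\cB_k$ can be chosen so that, for $\bH\notin\cE$, every pruned run admits $\kappa<\infty$ with
\begin{equation*}
\|\bff\|\le\kappa\|\bH_{k,k}\bff\|,\quad\forall\,\bff\in\ran\bZ_k^t,\ \forall\,k,\ \forall\,t\ge K .
\end{equation*}
\end{lemma}

The main result can now be stated.

\begin{theorem}\label{thm:generic}
Fix $K$, arbitrary antenna numbers, and the data $\{\sigma_k,p_k,\iota_k,\epsilon_k,\hG_k\}$. There is a closed semi-algebraic set $\cE$ of Lebesgue measure zero such that, for every $\bH\notin\cE$, every pruned run from every feasible starting point converges to a stationary point $\bQ^\star$ of (P2). Moreover, there are $C>0$ and $\alpha\in(0,1)$, depending on the network and the run, such that
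\begin{equation*}
\|\bQ^{(n)}-\bQ^\star\|\le C\alpha^n,\quad\forall\,n .
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Take $\cE$ as in Lemma~\ref{lem:angle}. All indices below are assumed large. By Theorem~\ref{thm:all}, $(\bH,\cU^\star)\in\cS$. Lemma~\ref{lem:bound}(a), \eqref{eq:loj}, and~\eqref{eq:res} then give
\begin{equation}\label{eq:Yrate}
\|\bY(\bZ^t)-\bY^\star\|\lesssim a_t .
\end{equation}

\emph{Convergence.} Let link $k$ be updated at steps $t$ and $s$. By Lemma~\ref{lem:angle}, there is a matrix $\bC_t$ of spectral norm at most $\kappa$ with $(\bI-\bC_t\bH_{k,k})\bZ_k^t=\bO$, and likewise for $s$. Hence,
\begin{equation*}
(\bI-\bC_t\bH_{k,k})(\bZ_k^t-\bZ_k^s)(\bI-\bC_s\bH_{k,k})^H=\bO .
\end{equation*}
Expanding this product shows that
\begin{equation}\label{eq:lip}
\|\bZ_k^t-\bZ_k^s\|\lesssim\|\bH_{k,k}(\bZ_k^t-\bZ_k^s)\| .
\end{equation}
From~\eqref{eq:opt}, $\ip{\bGam^t-\bGam^s}{\bZ_k^t-\bZ_k^s}\ge0$, while $\|\bGam^t-\nabla_k\cU(\bZ^t)\|\lesssim\delta_t$ by Lemma~\ref{lem:ascent}. So~\eqref{eq:mono} holds for $\bZ^t,\bZ^s$ with $r\lesssim a_t+a_s$. Combining Lemma~\ref{lem:stab}, \eqref{eq:Yrate}, and~\eqref{eq:lip} yields
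\begin{equation}\label{eq:cauchy}
\|\bZ_k^t-\bZ_k^s\|\lesssim a_t+a_s+\sqrt{(a_t+a_s)\|\bZ^t-\bZ^s\|}\,.
\end{equation}
The iterates are bounded and $a_t\to0$, so each block is a Cauchy sequence. Thus $\bZ^t\to\bQ^\star$ for some $\bQ^\star$, which is stationary by~\eqref{eq:opt}.

\emph{Rate.} Put $e_n:=\|\bQ^{(n)}-\bQ^\star\|$ and $b_n:=d_n+d_{n-1}$. For steps $t$ in cycle $n$, one has $a_t\lesssim b_n$ and $\|\bZ^t-\bQ^\star\|\le e_n+e_{n-1}$. Letting $s\to\infty$ in~\eqref{eq:cauchy} and summing over $k$ gives
\begin{equation*}
e_n\lesssim b_n+\sqrt{b_n(e_n+e_{n-1})}\,.
\end{equation*}
By the arithmetic-geometric mean inequality, $e_n\le Cb_n+e_{n-1}/2$. Since $b_n^2\le2(g_{n-2}-g_n)$, it follows that
\begin{equation}\label{eq:rec}
e_n^2\le C'(g_{n-2}-g_n)+\tfrac12e_{n-1}^2 .
\end{equation}
Next, with $t_k:=(n-1)K+k$, smoothness of $\cU$ and~\eqref{eq:opt} imply
\begin{align}
g_n&\le\textstyle\sum_k\ip{\nabla_k\cU(\bQ^\star)}{\bQ_k^\star-\bQ_k^{(n)}}+Ce_n^2\nonumber\\
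&\le\textstyle\sum_k\ip{\nabla_k\cU(\bQ^\star)-\bGam^{t_k}}{\bQ_k^\star-\bQ_k^{(n)}}+Ce_n^2\nonumber\\
&\lesssim e_n^2+e_{n-1}^2 .\label{eq:gap}
\end{align}
Summing~\eqref{eq:rec} shows that $E_n:=\sum_{m\ge n}e_m^2$ is finite, with $E_n\lesssim g_{n-2}+e_{n-1}^2$. In view of~\eqref{eq:gap}, $E_n\le C''(E_{n-3}-E_n)$. Therefore $E_n\le\frac{C''}{1+C''}E_{n-3}$, which proves the linear rate.
\end{IEEEproof}

\noindent\textbf{Remark 2} \textit{(Fading channels).}
Theorem~\ref{thm:generic} applies with probability one whenever $\bH$ has a joint density, as in Rayleigh or Rician fading with non-singular correlation. The estimates $\hG_k$ need not be generic. If $M_k\le N_k$ for all $k$, almost every $\bH$ has full-column-rank direct channels, and the theorem covers Algorithm~1 of~\cite{ZDG} exactly as stated.

\section{Networks with Non-Stationary Limit Points}
\label{sec:counter}

Both examples in this section rest on one mechanism. A silent link is jammed whenever its turn comes, but not at the cycle ends that produce the limit point. Such cycling is in the spirit of~\cite{Powell}; the task is to realize it with the sum-MSE objective. Throughout, $\sigma_k=\epsilon_k=1$, $\hG_k=\bO$, and $\bZ^0=\bO$. The PU constraint then reads $\bQ_k\preceq\iota_k\bI$.

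\subsection{Pruning cannot be omitted}

\begin{proposition}\label{prop:ties}
For $K=3$, there is a nonempty open set of channels on which $\{\bQ^{(n)}\}$ has a non-stationary limit point for some run. Furthermore, for any $K$ and any set $\mathcal{D}$ of links with $\max\mathcal{D}-\min\mathcal{D}\ge2$, such a run exists in a network whose column-rank-deficient links are exactly those in $\mathcal{D}$.
\end{proposition}
\begin{IEEEproof}
Let $N_k=\iota_k=1$ and $p_k=3$ for all $k$, with $M_1=M_3=3$ and $M_2=1$. Then $\cQ_k=\{\bX:\bO\preceq\bX\preceq\bI\}$. Consider channels near
\begin{gather*}
\bH_{1,1}=\bH_{3,3}=[1,0,0],\quad\bH_{1,3}=\bH_{3,1}=[0,0.1,0],\\
\bH_{2,1}=\bH_{2,3}=[0,0,3],\quad H_{2,2}=H_{1,2}=1,\quad H_{3,2}=0
\end{gather*}
and let $o(1)$ refer to the distance from these values. For $\{j,k\}=\{1,3\}$, choose a unit vector $\bz_k=[0,0,1]^T+o(1)$ annihilated by $\bH_{k,k}$ and $\bH_{j,k}$.

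Suppose $Q_2=0$. Compressing any solution of (P3) for link $k\in\{1,3\}$ to $\bz_k^\perp$ gives a solution $\bX$, and $\bX+\bz_k\bz_k^H$ is a solution as well. Select the latter in odd cycles and the former in even cycles. The resulting interference at receiver~2 is $9+o(1)$ and $o(1)$, respectively.

Link~1 can attain $V_1=1+o(1)$ without interfering with link~3, and it cannot exceed $\|\bH_{1,1}\|^2$. Hence $V_1=1+o(1)$ after each of its updates. Since $1\le R_1\le1.01+o(1)$, its price satisfies $0.24\le P_1\le1/4$. At $Q_2=0$,
\begin{equation*}
\nabla_2\cU=1/R_2-P_1+o(1).
\end{equation*}
When link~2 is updated, the last update of link~1 or of link~3 was made in an odd cycle, so $R_2\ge10-o(1)$. The derivative is negative, and $Q_2$ stays zero. At the end of each even cycle, however, $R_2=1+o(1)$ and $\nabla_2\cU\ge3/4-o(1)$. No limit point of these iterates is stationary.

For the second claim, put the three links at positions $\min\mathcal{D}$, $\min\mathcal{D}+1$, and $\max\mathcal{D}$. Fill the other positions with isolated single-antenna links. Finally, add an unconnected and unused transmit antenna to each link of $\mathcal{D}$ that still has full column rank.
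\end{IEEEproof}

In particular, the rank hypothesis of Theorem~\ref{thm:all}(c) cannot be weakened to any larger set of deficient links.

\subsection{The exceptional set cannot be omitted}

\begin{theorem}\label{thm:counter}
There is a network with eight links in which every subproblem encountered from $\bZ^0=\bO$ has a unique solution, and no limit point of $\{\bQ^{(n)}\}$ is stationary.
\end{theorem}
\begin{IEEEproof}
Links 1--3 will carry a rotating signal that decays to zero. It determines the receive filter of link~6, whose direction of approach keeps changing. Links 4 and 8 must avoid this filter, and in doing so they jam link~7. Link~5 provides a price that keeps their power constraints inactive.

\emph{A linear recursion.} Let $\bT$ be the $3\times3$ matrix that performs, for $k=1,2,3$ in turn,
\begin{equation}\label{eq:clock}
x_k\leftarrow\tfrac15x_k-\tfrac1{10}\textstyle\sum_{l\ne k}x_l .
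\end{equation}
It advances the recursion $z_m=z_{m-3}/5-(z_{m-1}+z_{m-2})/10$ by three steps. The characteristic polynomial of this recursion is $(\mu-\frac12)(\mu^2+\frac35\mu+\frac25)$. Hence, $\bT$ has the eigenvalue $1/8$ and the invariant plane
\begin{equation*}
\cP:=\{\bx\in\mathbb{R}^3:2x_1+3x_2+5x_3=0\}.
\end{equation*}
On $\cP$, its eigenvalues are $\mu^3=(6-\mu)/25$ with $\mu=(-3\pm\ii\sqrt{31})/10$. They are non-real, of modulus $\varrho:=(2/5)^{3/2}\in(1/8,1)$. Note that $\bm{\xi}:=[1,1,-1]^T\in\cP$.

Set $\bb_k:=\sqrt{2/7}\,[\cos\frac{2\pi k}{3},\sin\frac{2\pi k}{3}]^T$, and let $\phi(\bx)$ be the polar angle of $\sum_kx_k\bb_k$. The linear map $\bx\mapsto\sum_kx_k\bb_k$ is injective on $\cP$, and $\bT$ has no real eigenvector in $\cP$. By compactness,
\begin{equation*}
\chi:=\min_{\bO\ne\bx\in\cP}\big|e^{2\ii\phi(\bT\bx)}-e^{2\ii\phi(\bx)}\big|\in(0,2].
\end{equation*}
Fix $\beta:=5/\chi$, and let $\eta>0$ be small. All $O(\cdot)$ terms below refer to $\eta\to0$, uniformly over the iterations.

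\emph{The network.} Let $p_1=p_2=p_3=1+\eta$, $p_4=p_8=6$, and $p_5=p_6=p_7=1$. Take $\iota_k=6$, so that the PU constraints are redundant. The nonzero channels are
\begin{gather*}
\bH_{k,k}=[2/\eta,0],\quad\bH_{5,k}=[\eta,0],\quad k\in\{1,2,3,4,8\},\\
H_{5,5}=H_{5,7}=1,\quad\bH_{6,6}=[1,0,0]^T,\quad\bH_{7,7}=[1,0]^T,\\
\bH_{6,k}=\begin{bmatrix}\eta\xi_k&1\\ \bb_k&\bO\end{bmatrix}\ (k\le3),\quad
\bH_{7,1}=\frac{\beta}{\eta}\begin{bmatrix}\eta&1\\0&0\end{bmatrix},\\
\bH_{6,k}=\eta\begin{bmatrix}0&0\\2&1\\0&-\ii\end{bmatrix},\quad
\bH_{7,k}=\beta\begin{bmatrix}1&0\\1&1\end{bmatrix}\quad(k=4,8).
\end{gather*}
Links 5 and 6 interfere with no one, so they always choose full power. It will be shown by induction that $Q_7=0$ throughout, and that each update of a two-antenna transmitter gives $\bQ_k=\bff_k\bff_k^H$ with
\begin{align*}
\bff_k&=\sqrt{q_k}\,[1,\ x_k-\eta\xi_k]^T,&&x_k\in\mathbb{R}\quad(k\le3),\\
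\bff_k&=\sqrt{q_k}\,[1,\ y_k-1]^T,&&|y_k|=1\quad(k=4,8).
\end{align*}
In the first cycle, links 1--4 face zero prices. Their unique solutions have $q_k=p_k$, $\bx^{(1)}=\eta\bm{\xi}$, and $y_4=1$.

\emph{Subsequent updates.} For $k\le3$, one has $\bH_{6,k}\bff_k=\sqrt{q_k}\,[x_k,\bb_k^T]^T$. For $k=4,8$ and $y_k=-e^{2\ii\psi}$,
\begin{equation}\label{eq:jam}
\bH_{6,k}\bff_k=2\ii e^{\ii\psi}\eta\sqrt{q_k}\,[0,-\sin\psi,\cos\psi]^T .
\end{equation}
Therefore $\bB_6$ is real. The price $\bP_6$ has rank one, and its range is spanned by $\bB_6^{-1}\bH_{6,6}\propto[1,-\bom^T]^T$, where
\begin{equation}\label{eq:omega}
\bom=\Big(\bI+\sum_{l\le3}q_l\bb_l\bb_l^T+O(\eta^2)\Big)^{-1}\sum_{l\le3}q_lx_l\bb_l\in\mathbb{R}^2 .
\end{equation}
Also, $P_5=(2+I_5)^{-2}$, where $I_5=O(\eta^2)$ is the interference at receiver~5. With $q:=[\bX]_{11}$, the objective of (P3) for a two-antenna link is
\begin{equation*}
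\frac{4q}{\eta^2+4q}-\eta^2P_5\,q-\ip{\bP_6}{\bH_{6,k}\bX\bH_{6,k}^H}.
\end{equation*}
The first two terms have the unique maximizer
\begin{equation*}
q=1+I_5/2-\eta^2/4=1+O(\eta^2).
\end{equation*}
The last term is non-positive. It vanishes exactly when $\bX$ annihilates $\bH_{6,k}^H[1,-\bom^T]^T$. The second entry of this vector is nonzero for $k\le3$, and also for $k=4,8$ if $\bom\ne\bO$. The two conditions then determine a single $\bX\succeq\bO$. It has the claimed form, with
\begin{equation*}
x_k=\bb_k^T\bom,\qquad\text{or}\qquad y_k=-e^{2\ii\psi}
\end{equation*}
where $\psi$ is the polar angle of $\bom$. Its trace is $1+O(\eta^2)<p_k$ for $k\le3$, provided $\bx=O(\eta)$, and at most $5+O(\eta^2)<p_k$ for $k=4,8$. It is thus the unique solution of (P3).

Since $\bI+\sum_l\bb_l\bb_l^T=\frac{10}{7}\bI$ and $q_l=1+O(\eta)$ for $l\le3$, the update of $x_k$ is~\eqref{eq:clock} up to real $O(\eta)$ changes in the coefficients. Hence,
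\begin{equation*}
\bx^{(n+1)}=(\bT+O(\eta))\,\bx^{(n)} .
\end{equation*}
Split $\bx=\bx'+\bx''$ along $\cP$ and the eigenline of $1/8$, and use a norm on $\cP$ in which $\bT/\varrho$ is an isometry. If $\|\bx''\|\le\sqrt\eta\|\bx'\|$, one cycle multiplies $\|\bx'\|$ by $\varrho+O(\eta)$, and the new $\|\bx''\|$ is at most $(\sqrt\eta/8+O(\eta))$ times the old $\|\bx'\|$. Because $\varrho>1/8$, this cone is invariant for small $\eta$, and it contains $\bx^{(1)}$. Consequently, $\bx^{(n)}$ is nonzero, is $O(\eta)$, and tends to zero. By~\eqref{eq:omega}, $\bom\ne\bO$ at the updates of links 4 and~8. This verifies both provisos above, and shows that for $n\ge2$
\begin{equation}\label{eq:phases}
|y_4^{(n)}-y_8^{(n)}|=O(\eta),\quad|y_4^{(n)}-y_8^{(n-1)}|\ge\chi-O(\sqrt\eta)
\end{equation}
because each of these $y_k^{(n)}$, including $y_8^{(1)}$, equals $-e^{2\ii\phi(\bx^{(n)})}+O(\eta)$.

\emph{Link 7 stays silent.} At $Q_7=0$,
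\begin{equation*}
\nabla_7\cU=[\bR_7^{-1}]_{11}-P_5,\qquad P_5=\tfrac14-O(\eta^2).
\end{equation*}
Its interference vectors are $(\beta/\eta)\sqrt{q_1}\,[x_1,0]^T$ from link~1, and $\beta\sqrt{q_k}\,[1,y_k]^T$ from links 4 and~8. In the first cycle, link~1 alone ensures $[\bR_7^{-1}]_{11}\le1/(1+\beta^2)\le4/29$. In cycle $n\ge2$, link~7 sees $y_4^{(n)}$ and $y_8^{(n-1)}$. The matrix $\sum_{k=4,8}[1,y_k]^T[1,y_k^*]$ has trace $4$ and determinant $|y_4-y_8|^2$, so its least eigenvalue is at least $|y_4-y_8|^2/4$. By~\eqref{eq:phases}, $[\bR_7^{-1}]_{11}\le4/25+O(\sqrt\eta)$. In both cases the derivative is negative, and $Q_7=0$ is the unique solution. This completes the induction.

\emph{Limit points.} At a limit point of $\{\bQ^{(n)}\}$, one has $x_1=0$ and $|y_4-y_8|=O(\eta)$. The unit vector $\bv:=[1,-y_4]^T/\sqrt2$ then satisfies $\bv^H\bR_7\bv=1+O(\eta^2)$. By the Cauchy--Schwarz inequality,
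\begin{equation*}
[\bR_7^{-1}]_{11}\ge\frac{|v_1|^2}{\bv^H\bR_7\bv}=\tfrac12-O(\eta^2).
\end{equation*}
Thus $\nabla_7\cU>0$ while $Q_7=0$, and the point is not stationary.
\end{IEEEproof}

\noindent\textbf{Remark 3} \textit{(Role of regularization).}
The run in Theorem~\ref{thm:counter} is the only one from $\bZ^0=\bO$, so no selection rule can repair it. This does not conflict with~\cite{BSUM}, because uniqueness is lost at the limit points. A guarantee for all channels therefore requires changing the algorithm, as the proximal scheme of~\cite{ZDG} does. By Theorem~\ref{thm:generic}, such a change is needed only on a set of measure zero.

\section{Concluding Summary}
\label{sec:concl}

Unregularized BCA for robust sum-MSE beamforming was analyzed with no assumption on channel ranks. With pruned subproblem solutions, the iterates were shown to converge linearly to a stationary point for almost every channel realization and any antenna configuration. Two counterexamples established that both the pruning and the exceptional set are necessary. For all channels, the signal covariances, prices, and per-link MSEs converge. The analysis concerns exact subproblem solutions and the per-link, single-PU constraints of~\cite[Thm.~1]{ZDG}. It does not give an explicit convergence factor, nor does it assert that the limit is a local or global maximizer.

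\appendix

\subsection{Proof of Lemma~\ref{lem:ascent}}
\label{app:ascent}

For $\bB,\bB'\succeq\sigma^2\bI$ and $\bDel:=\bB'^{-1}-\bB^{-1}$, direct expansion gives $\bDel=-\bB^{-1}(\bB'-\bB)\bB^{-1}+\bDel\bB'\bDel$. Hence, for $\bV\succeq\bO$,
\begin{equation}\label{eq:resolvent}
\ip{\bV}{\bDel}\ge-\ip{\bB^{-1}\bV\bB^{-1}}{\bB'-\bB}+\sigma^2\|\bDel\bV^{1/2}\|^2 .
\end{equation}
Let link $k$ be updated at step $t$, and mark new values by $+$. For $j\ne k$, put $\bDel_j:=(\bB_j^+)^{-1}-\bB_j^{-1}$. Applying~\eqref{eq:resolvent} to $(\bV_j,\bB_j,\bB_j^+)$ and summing yields
\begin{equation*}
\sum_{j\ne k}(u_j^+-u_j)\ge\ip{\bD_k}{\bQ_k^+-\bQ_k}+\sum_{j\ne k}\sigma_j^2\|\bDel_j\bV_j^{1/2}\|^2
\end{equation*}
which proves the claim about the gain in (P3). Since $u_k=N_k-\ip{\bR_k}{\bB_k^{-1}}$, applying~\eqref{eq:resolvent} to $(\bR_k,\bB_k^+,\bB_k)$ gives
\begin{equation*}
u_k^+-u_k\ge\ip{\bS_k^+}{\bV_k^+-\bV_k}+c\|\bV_k^+-\bV_k\|^2
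\end{equation*}
for a constant $c>0$. The linear terms of the two bounds add up to $\ip{\bGam^t}{\bQ_k^+-\bQ_k}$, which is non-negative by~\eqref{eq:opt}. Therefore,
\begin{equation}\label{eq:step}
\|\bV_k^+-\bV_k\|+\textstyle\sum_{j\ne k}\|\bDel_j\bV_j^{1/2}\|\lesssim\delta_t .
\end{equation}
For $j\ne k$, the matrix $\bV_j$ is unchanged, and $\bP_j$ and $u_j$ are Lipschitz functions of $\bB_j^{-1}\bV_j^{1/2}$. Likewise, $\bR_k$ is unchanged, and $\bP_k$ and $u_k$ are Lipschitz functions of $\bV_k$. This bounds all increments.

Now fix any link $k$, and let $s\in(t-K,t]$ be its last update. The matrix $\bV_k$ is constant from step $s$ to step $t$, and $\|\bX\bH_{k,k}\bF_k\|=\|\bX\bV_k^{1/2}\|$ for every $\bX$. Using $\bS_k=\bB_k^{-1}-\bP_k$, \eqref{eq:step}, and the bounds on the price increments, one obtains $\|(\nabla_k\cU(\bZ^t)-\bGam^s)\bF_k\|\lesssim a_t$. Since $\bGam^s\bF_k\in\cN_{\cF_k}(\bF_k)$ by~\eqref{eq:cones}, this proves~\eqref{eq:res}.

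\subsection{Proof of Lemma~\ref{lem:stab}}
\label{app:stab}

The identity $\bR_j\bB_j^{-1}\bV_j=\bV_j\bB_j^{-1}\bR_j$ gives $\bS_j\bV_j=\bP_j\bR_j$. Thus,
\begin{equation*}
\textstyle\sum_k\bY_{j,k}\bH_{j,k}^H=\bS_j\bV_j-\bP_j(\bR_j-\sigma_j^2\bI)=\sigma_j^2\bP_j
\end{equation*}
which proves the first claim.

Drop the subscript $k$ from $\bV,\bB,\bP,\bS$, mark values at $\bQ'$ by primes, and set $\bDel:=\bB'^{-1}-\bB^{-1}$. Adding~\eqref{eq:resolvent} for $(\bV,\bB,\bB')$ and for $(\bV',\bB',\bB)$ gives
\begin{multline*}
\sigma_k^2\|\bDel\bV^{1/2}\|^2\le-\ip{\bS-\bS'}{\bV-\bV'}\\
-\ip{\bP-\bP'}{\bV-\bV'+\bB-\bB'} .
\end{multline*}
By~\eqref{eq:grad}, \eqref{eq:mono}, and the first claim, the right-hand side is $\lesssim(\gamma+r)\|\bQ-\bQ'\|$. Finally,
\begin{multline*}
\bS'\bH_{k,k}(\bQ_k-\bQ_k')=\bY_{k,k}-\bY_{k,k}'\\
+(\bDel+\bP-\bP')\bH_{k,k}\bQ_k .
\end{multline*}
The result follows because $\bS'^{-1}$ is bounded and $\|\bDel\bH_{k,k}\bQ_k\|\lesssim\|\bDel\bV^{1/2}\|$.

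\subsection{Proof of Lemma~\ref{lem:bound}}
\label{app:bound}

Two facts from semi-algebraic geometry are used.

(F1) \emph{Cell decomposition}~\cite[Ch.~7]{vdD}. A semi-algebraic subset of a product of two Euclidean spaces is a finite union of $C^1$ cells whose projections onto the first factor are $C^1$ cells, pairwise equal or disjoint. Each cell is mapped onto its projection by a submersion.

(F2) \emph{Verdier stratification}~\cite{Verdier,Loi}. Given finitely many semi-algebraic sets, the ambient space has a finite partition into semi-algebraic $C^1$ submanifolds, called strata, such that each given set is a union of strata and the following holds. If a point $\by$ of a stratum $\cY$ lies in the closure of another stratum $\cZ$, then $\dim\cZ>\dim\cY$, and
\begin{equation}\label{eq:verdier}
\dist(\bv,T_{\bz}\cZ)\le C\|\bz-\by\|\,\|\bv\|
\end{equation}
for all $\bv$ in the tangent space $T_{\by}\cY$ and all $\bz\in\cZ$ near $\by$.

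Stratifications were used to project subgradients in~\cite{BDLS}, and condition~\eqref{eq:verdier} to quantify such projections in~\cite{BHS}. Here they are applied to a set of critical values.

Write $\bh\in\mathbb{R}^m$ and $\bx$ for the real coordinates of $\bH$ and $\bF$, so that $\nabla_{\bh}J=2\bY$. Consider the semi-algebraic set of tuples $(\bh,\btau,w,\bx)$ with $\bx\in\cF$ and
\begin{equation}\label{eq:tilt}
\nabla_{\bx}J(\bx,\bh)-\btau\in\cN_{\cF}(\bx),\quad w=J(\bx,\bh)-\ip{\btau}{\bx}.
\end{equation}
Let $\cL$ be its projection onto $(\bh,\btau,w)$, and identify $\cS$ with $\cL\cap\{\btau=\bO\}$. Decompose the set of tuples by (F1).

Along a $C^1$ curve in one cell, $\bx$ stays in $\cF$ in both directions. Its velocity is thus orthogonal to $\cN_{\cF}(\bx)$, and~\eqref{eq:tilt} gives $\dot w=\ip{\nabla_{\bh}J}{\dot\bh}-\ip{\bx}{\dot\btau}$. By the submersion property, for every tuple the vector
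\begin{equation}\label{eq:normal}
\big(\nabla_{\bh}J(\bx,\bh),\,-\bx,\,-1\big)
\end{equation}
is normal at $(\bh,\btau,w)$ to the cell of $\cL$ containing that point. Apply (F2) to these cells, to $\cS$, and to the sets $\cB_k$. Each stratum of $\cL$ lies in a cell, so~\eqref{eq:normal} is also normal to the stratum.

On a stratum of $\cS$, one has $\dot\btau=\bO$ and $\dot w=\ip{\nabla_{\bh}J}{\dot\bh}$. The projection onto $\bh$ is therefore an immersion, and the dimension is at most $m$. Let $\cE$ be the closure of the projection of all strata of $\cS$ of dimension below $m$. It is semi-algebraic of dimension below $m$, hence of measure zero.

Let $\by=(\bh,\bO,c)\in\cS$ with $\bh\notin\cE$. Its stratum $\cY$ has dimension $m$, so no other stratum of $\cS$ accumulates at $\by$. Thus $\cS$ coincides with $\cY$ near $\by$, which proves (b).

For (a), choose $\bx^\star$ such that $(\by,\bx^\star)$ satisfies~\eqref{eq:tilt}. Then $T_{\by}\cY$ consists of all vectors
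\begin{equation*}
\bv=\big(\dot\bh,\,\bO,\,\ip{\nabla_{\bh}J(\bx^\star,\bh)}{\dot\bh}\big),\qquad\dot\bh\in\mathbb{R}^m .
\end{equation*}
Given $\bx\in\cF$, choose $\btau$ and $w$ satisfying~\eqref{eq:tilt} with $\|\btau\|=\rho$. The point $\bz:=(\bh,\btau,w)\in\cL$ obeys $\|\bz-\by\|\lesssim\rho+|J-c|$. Suppose this distance is small. If $\bz\in\cY$, then $\bz=\by$, because the immersion is locally injective. Otherwise, the stratum of $\bz$ has $\by$ in its closure. In both cases~\eqref{eq:verdier} holds. Pairing $\bv$ with the bounded normal~\eqref{eq:normal} gives
\begin{equation*}
|\ip{\nabla_{\bh}J(\bx,\bh)-\nabla_{\bh}J(\bx^\star,\bh)}{\dot\bh}|\lesssim\|\bz-\by\|\,\|\dot\bh\|
\end{equation*}
which is (a). If the distance is not small, (a) holds because $\bY$ is bounded.

\subsection{Proof of Lemma~\ref{lem:angle}}
\label{app:angle}

Call a feasible $\bQ$ \emph{$k$-degenerate} if $\rho(\bQ)=0$, $\bV_k$ is singular, and there are $\nu\ge0$ and $\bA\in\cA_k$ such that
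\begin{gather}
(\nabla_k\cU)\bQ_k=\nu\bA\bQ_k,\qquad\nu\ip{\bA}{\bQ_k}=\nu\iota_k,\label{eq:deg1}\\
\{\bO\}\ne\ker(\nu\bA-\bD_k)\subseteq\ker\bH_{k,k}.\label{eq:deg2}
\end{gather}
Let $\cB_k$ consist of the pairs $(\bH,\cU(\bQ))$ with $\bQ$ being $k$-degenerate under $\bH$. This set is semi-algebraic by the Tarski--Seidenberg theorem. Steps 1 and 2 show that no $k$-degenerate point exists for $\bH\notin\cE$, and Step~3 deduces the lemma.

\emph{Step 1: Pruning block $k$ preserves degeneracy and the value of $\cU$.}
Let $\bX:=\bQ_k-\bQ_k^\circ\succeq\bO$. Its range lies in $\ran\bQ_k\cap\ker\bH_{k,k}$, so~\eqref{eq:grad} and~\eqref{eq:deg1} give $(\nu\bA-\bD_k)\bX=\bO$. All summands of $\nu\bA-\bD_k$ are positive semi-definite. Hence $\nu\bA\bX=\bO$, and $\bX\bH_{j,k}^H\bB_j^{-1}\bV_j^{1/2}=\bO$ for $j\ne k$. The latter implies
\begin{equation*}
(\bB_j-\bH_{j,k}\bX\bH_{j,k}^H)\bB_j^{-1}\bV_j^{1/2}=\bV_j^{1/2}.
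\end{equation*}
Thus, pruning leaves $\bB_j^{-1}\bV_j^{1/2}$ unchanged, and it does not affect $\bV_k$ or $\bB_k$. It follows that $\cU$, all prices, $\nabla_k\cU$, and $\nabla_jJ$ for $j\ne k$ are unchanged. Conditions~\eqref{eq:deg1} and~\eqref{eq:deg2} persist with the same $\nu$ and $\bA$. Finally, $\nu\bA\in\cN_{\cQ_k}(\bQ_k^\circ)$, so $\rho$ remains zero by~\eqref{eq:cones}.

\emph{Step 2: Degeneracy is impossible for $\bH\notin\cE$.}
Suppose that $\bQ$ is $k$-degenerate with value $c$, and that $\bQ_k$ is pruned. Pick $\bO\ne\bv\in\ker(\nu\bA-\bD_k)$. Since $\bH_{k,k}\bv=\bO$, this vector is not in $\ran\bQ_k$. There is thus $\bz\in\ker\bQ_k$ with $\bz^H\bv\ne0$. As $\bV_k$ is singular, there is also $\by\ne\bO$ with $\by^H\bS_k\bV_k=\bO$. Obtain $\bH'$ from $\bH$ by changing only the $k$-th direct channel, to
\begin{equation*}
\bH_{k,k}':=\bH_{k,k}+s\,\by\bz^H
\end{equation*}
with $s>0$ small. Then $\bH'\notin\cE$, since $\cE$ is closed, and $\bH_{k,k}'\bv\ne\bO$.

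By the choice of $\bz$ and $\by$,
\begin{equation*}
\bH_{k,k}'\bF_k=\bH_{k,k}\bF_k,\quad(\bH_{k,k}')^H\bS_k\bH_{k,k}\bF_k=\bH_{k,k}^H\bS_k\bH_{k,k}\bF_k .
\end{equation*}
Hence, under $\bH'$ the point $\bQ$ has the same prices, the same value $c$, and $\rho=0$. It still satisfies~\eqref{eq:deg1}, and $\bQ_k$ is still pruned. By Lemma~\ref{lem:bound}(b), $(\bH',c)\in\cB_k$. So there is a $k$-degenerate $\bQ'$ under $\bH'$, with value $c$ and multipliers $\nu',\bA'$. By Step~1, $\bQ_k'$ may be taken pruned.

For the rest of this step, the channels are $\bH'$. Lemma~\ref{lem:bound}(a) gives $\bY(\bQ)=\bY(\bQ')$. By Lemma~\ref{lem:stab}, the two points have equal prices, and hence the same $\bD_k$. For a pruned block, $\ker\bY_{k,k}=\ker\bQ_k$, so $\bQ_k$ and $\bQ_k'$ have the same range. Therefore~\eqref{eq:deg1} yields
\begin{equation*}
\ip{\nabla_k\cU(\bQ)}{\bQ_k'-\bQ_k}=\nu\big(\ip{\bA}{\bQ_k'}-\iota_k\big)\le0
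\end{equation*}
and similarly with $\bQ$ and $\bQ'$ exchanged. Thus~\eqref{eq:mono} holds with $r=0$. Lemma~\ref{lem:stab} gives $\bH_{k,k}'\bQ_k=\bH_{k,k}'\bQ_k'$, and~\eqref{eq:prune} then gives $\bQ_k=\bQ_k'$.

Next, both $\nu\bA\bQ_k$ and $\nu'\bA'\bQ_k$ equal $(\bH_{k,k}')^H\bY_{k,k}+\bD_k\bQ_k$. Taking traces shows that $\nu=\nu'$. Suppose $\nu>0$. Then $\bQ_k\ne\bO$, and $\bA$ and $\bA'$ are convex combinations of matrices $(\hG_k+\bDel)^H(\hG_k+\bDel)$ in which $\bDel$ maximizes $\|(\hG_k+\bDel)\bF_k\|^2$ over $\|\bDel\|\le\epsilon_k$. Let $\bPi_0$ project onto $\ker\bQ_k$. Each such maximizer satisfies $\bDel\bPi_0=\bO$; otherwise, $\bDel(\bI-\bPi_0)$ would be an interior maximizer of a non-constant convex function. Consequently,
\begin{equation*}
\bPi_0\bA\bPi_0=\bPi_0\hG_k^H\hG_k\bPi_0=\bPi_0\bA'\bPi_0 .
\end{equation*}
Together with $\bA\bQ_k=\bA'\bQ_k$, this forces the Hermitian matrices $\bA$ and $\bA'$ to coincide.

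In all cases, $\nu'\bA'=\nu\bA$. Hence $\bv\in\ker(\nu'\bA'-\bD_k)$, and~\eqref{eq:deg2} for $\bQ'$ gives $\bH_{k,k}'\bv=\bO$, a contradiction.

\emph{Step 3: The uniform bound.}
Each updated block is pruned, so a finite $\kappa$ exists for each $t\ge K$ separately. If no common $\kappa$ exists, there are a link $k$, update steps $t\to\infty$ of that link, and unit vectors $\bff_t\in\ran\bZ_k^t$ with $\bH_{k,k}\bff_t\to\bO$.

Slater's condition holds for $\cQ_k$. By~\eqref{eq:opt}, there are $\lambda_t,\nu_t\ge0$ and $\bA_t\in\cA_k$ with
\begin{gather*}
\lambda_t\bI+\nu_t\bA_t\succeq\bGam^t,\qquad(\lambda_t\bI+\nu_t\bA_t-\bGam^t)\bZ_k^t=\bO,\\
\lambda_t\Tr\bZ_k^t=\lambda_tp_k,\qquad\nu_t\ip{\bA_t}{\bZ_k^t}=\nu_t\iota_k .
\end{gather*}
The multipliers are bounded, since $\lambda_tp_k+\nu_t\iota_k=\ip{\bGam^t}{\bZ_k^t}$. Pass to a subsequence along which $(\bZ^t,\bff_t,\lambda_t,\nu_t,\bA_t)\to(\bQ,\bv,\lambda,\nu,\bA)$. By Lemma~\ref{lem:ascent}, $\rho(\bQ)=0$ and $\bGam^t\to\nabla_k\cU(\bQ)$.

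Set $\bLam:=\lambda\bI+\nu\bA-\bD_k(\bQ)$. Taking limits in $(\lambda_t\bI+\nu_t\bA_t-\bGam^t)\bff_t=\bO$ gives $\bLam\bv=\bO$. Since $\bLam\succeq\lambda\bI$, it follows that $\lambda=0$. Since $\bLam\succeq\bH_{k,k}^H\bS_k\bH_{k,k}$, it also follows that $\ker\bLam\subseteq\ker\bH_{k,k}$. Thus~\eqref{eq:deg1} and~\eqref{eq:deg2} hold at $\bQ$. By Step~2, $\bV_k(\bQ)$ must be non-singular. Then $\bV_k(\bZ^t)^{-1}$ is bounded for large $t$, and~\eqref{eq:inverse} gives $1=\|\bff_t\|\lesssim\|\bH_{k,k}\bff_t\|\to0$. This contradiction completes the proof.

\begin{thebibliography}{99}

\bibitem{ZDG} Y.~Zhang, E.~Dall'Anese, and G.~B. Giannakis, ``Distributed optimal beamformers for cognitive radios robust to channel uncertainties,'' \emph{IEEE Trans. Signal Process.}, vol.~60, 2012, arXiv:1209.1180.

\bibitem{KG} S.-J. Kim and G.~B. Giannakis, ``Optimal resource allocation for MIMO ad hoc cognitive radio networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

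\bibitem{RSL} M.~Razaviyayn, M.~Sanjabi, and Z.-Q. Luo, ``Linear transceiver design for interference alignment: Complexity and computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{Powell} M.~J.~D. Powell, ``On search directions for minimization algorithms,'' \emph{Math. Program.}, vol.~4, 1973.

\bibitem{GS} L.~Grippo and M.~Sciandrone, ``On the convergence of the block nonlinear Gauss--Seidel method under convex constraints,'' \emph{Oper. Res. Lett.}, vol.~26, 2000.

\bibitem{BSUM} M.~Razaviyayn, M.~Hong, and Z.-Q. Luo, ``A unified convergence analysis of block successive minimization methods for nonsmooth optimization,'' \emph{SIAM J. Optim.}, vol.~23, 2013.

\bibitem{Scutari} G.~Scutari, F.~Facchinei, P.~Song, D.~P. Palomar, and J.-S. Pang, ``Decomposition by partial linearization: Parallel optimization of multi-agent systems,'' \emph{IEEE Trans. Signal Process.}, vol.~62, 2014.

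\bibitem{LyuLi} H.~Lyu and Y.~Li, ``Block majorization-minimization with diminishing radius for constrained nonsmooth nonconvex optimization,'' arXiv:2012.03503.

\bibitem{AB} H.~Attouch and J.~Bolte, ``On the convergence of the proximal algorithm for nonsmooth functions involving analytic features,'' \emph{Math. Program.}, vol.~116, 2009.

\bibitem{XuYin} Y.~Xu and W.~Yin, ``A block coordinate descent method for regularized multiconvex optimization with applications to nonnegative tensor factorization and completion,'' \emph{SIAM J. Imaging Sci.}, vol.~6, 2013.

\bibitem{Shao} M.~Shao, W.-K. Ma, Y.-F. Liu, and M.~Xu, ``First-order methods for multiuser MISO sum-rate maximization: Part I---Unified convergence analysis for WMMSE and gradient-based methods,'' arXiv:2612.45883.

\bibitem{Khan} A.~Khan, ``The interference-conjugate transform: The tightest interference-linear surrogate for power control, scheduling and beamforming in wireless networks,'' arXiv:2610.37794.

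\bibitem{DIL} D.~Drusvyatskiy, A.~D. Ioffe, and A.~S. Lewis, ``Generic minimizing behavior in semialgebraic optimization,'' \emph{SIAM J. Optim.}, vol.~26, 2016.

\bibitem{Loyka} S.~Loyka, ``The capacity and optimal signaling for Gaussian MIMO channels under interference constraints,'' arXiv:2002.07853.

\bibitem{Anderson} W.~N. Anderson, Jr., ``Shorted operators,'' \emph{SIAM J. Appl. Math.}, vol.~20, 1971.

\bibitem{BDL} J.~Bolte, A.~Daniilidis, and A.~Lewis, ``The {\L}ojasiewicz inequality for nonsmooth subanalytic functions with applications to subgradient dynamical systems,'' \emph{SIAM J. Optim.}, vol.~17, 2007.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge Univ. Press, 1998.

\bibitem{Verdier} J.-L. Verdier, ``Stratifications de Whitney et th\'eor\`eme de Bertini--Sard,'' \emph{Invent. Math.}, vol.~36, 1976.

\bibitem{Loi} T.~L. Loi, ``Verdier and strict Thom stratifications in o-minimal structures,'' \emph{Illinois J. Math.}, vol.~42, 1998.

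\bibitem{BDLS} J.~Bolte, A.~Daniilidis, A.~Lewis, and M.~Shiota, ``Clarke subgradients of stratifiable functions,'' \emph{SIAM J. Optim.}, vol.~18, 2007.

\bibitem{BHS} P.~Bianchi, W.~Hachem, and S.~Schechtman, ``Stochastic subgradient descent escapes active strict saddles on weakly convex functions,'' \emph{Math. Oper. Res.}, vol.~49, 2024.

\end{thebibliography}

\end{document}
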